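\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\fg}{\mathfrak g}
\newcommand{\dd}{\partial}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Div}{div}

\title{On the canonical deformation quantization of CR manifolds}
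\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a star product on every strictly pseudoconvex CR manifold of dimension $2n+1$ which depends, to all orders, on the CR structure alone. It requires no contact form, symmetry or embedding, and it determines the CR structure. The product is the composition law of Toeplitz operators on the power $K^{\nu/(n+2)}$ of the canonical bundle. We show that these operators have a CR invariant total symbol if and only if $\nu$ is an integer nearest to $(n+2)/2$. We also classify all invariant star products on the CR sphere: up to invariant equivalence, there is one if $n$ is even and there are two if $n$ is odd. The construction applies to CR orbifolds as well.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a strictly pseudoconvex CR manifold of dimension $2n+1$, $n\ge1$, and let $\omega_0$ be a contact form with positive Levi form, in the conventions of \cite{HS}. The symplectic cone
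$$\Sigma=\{(p,-t\omega_0(p)) : p\in X,\ t>0\}\subset T^*X$$
does not depend on $\omega_0$. Let $\cE(m)$ be the sheaf on $X$ of smooth functions on $\Sigma$ which are homogeneous of degree $m$. Thus $\cE(0)=C^\infty_X$, and $\cE(m)$ is the sheaf of CR densities of weight $(m,m)$. Let $\cS$ be the sheaf of formal sums $\sum_{m\in\ZZ,\,m\le m_0}f_m$, with $f_m\in\cE(m)$. We normalize the Poisson bracket $\{\cdot,\cdot\}$ of $\Sigma$ so that it gives the principal symbol of a commutator.

\begin{definition}
A star product on $X$ is an associative product on $\cS$, with unit $1$, of the form $f\star g=\sum_{j\ge0}C_j(f,g)$, where each
$$C_j:\cE(m)\times\cE(m')\to\cE(m+m'-j)$$
is a bidifferential operator on $X$, and
$$C_0(f,g)=fg,\qquad C_1(f,g)-C_1(g,f)=\{f,g\}.$$
An equivalence of star products is an algebra isomorphism $f\mapsto f+\sum_{j\ge1}B_jf$, where the $B_j:\cE(m)\to\cE(m-j)$ are differential operators.
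\end{definition}

The degree of homogeneity takes the place of the formal parameter. No condition is imposed on the dependence of $C_j$ and $B_j$ on the degrees.

The basic examples come from Toeplitz operators $\Pi E\Pi$, where $\Pi$ is the Szeg\H{o} projection and $E$ is a classical pseudodifferential operator. The description of $\Pi$ by Boutet de Monvel and Sj\"ostrand \cite{BS} leads to the following.

\begin{theorem}[\cite{BG}; see also \cite{BdM,GH}]\label{known}
Let $X$ be compact and embeddable. For $m\in\ZZ$, one can assign linearly to $f\in\cE(m)$ a Toeplitz operator $T_f$ with principal symbol $f$, with $T_f=\Pi f\Pi$ for $m=0$, so that the following holds. Asymptotic summation identifies $\cS(X)$ with the Toeplitz operators of integer order modulo smoothing operators, compatibly with localization, and composition becomes a star product.
\end{theorem}

This product depends on the assignment $f\mapsto T_f$, and hence on auxiliary data such as $\omega_0$. On a K\"ahler manifold, by contrast, the Berezin--Toeplitz star product is given by universal formulas in the metric \cite{BMS,KS}. The search for a corresponding theory on CR manifolds motivates the work of Galasso and Hsiao \cite{GH}, and of Hsiao and Shabtai \cite{HS}. The latter authors compute the second coefficient of a Toeplitz kernel in terms of $\omega_0$, and they point out that the terms in the expansion of a product of Toeplitz operators are not uniquely defined \cite[Sect.~1.2]{HS}.

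The question behind this ambiguity is whether a CR structure has a quantization of its own. We answer it in this paper.

\subsection{Main results}

We call an operator \emph{natural} if it is given by a universal local formula in finitely many derivatives of the CR structure, independently of any choices (see Sects.~\ref{notations} and \ref{abstract}). A star product is natural if all its $C_j$ are. It is then preserved by every local CR diffeomorphism. Put
$$I_n=\Big\{\nu\in\ZZ:\ \frac{n+1}{2}\le\nu\le\frac{n+3}{2}\Big\}.$$
This set has one element if $n$ is even, and two if $n$ is odd. For $f,g\in C^\infty(X)$, let $B(f,g)\in\cE(-1)$ be the contraction of $\bar\dd_bf\otimes\dd_bg$ with the inverse Levi form, normalized by $B(f,g)-B(g,f)=\{f,g\}$.

\begin{theorem}\label{main}
Let $n\ge1$ and $\nu\in I_n$. There is a natural star product $\star_\nu$ on strictly pseudoconvex CR manifolds of dimension $2n+1$, with the following properties.
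\begin{enumerate}[(i)]
\item It is Hermitian: $\overline{f\star_\nu g}=\bar g\star_\nu\bar f$.
\item Suppose that $X$ is compact and embeddable, and that its canonical bundle has a nowhere vanishing CR section, as when $X\subset\CC^{n+1}$. Then there are Toeplitz operators $Q(f)$ with principal symbol $f$ such that
$$Q(f)Q(g)\sim\sum_{j\ge0}Q\big(C_j(f,g)\big).$$
\item For $f,g\in C^\infty(X)$,
$$C_1(f,g)=\frac{n+1-\nu}{n}\,B(f,g)-\frac{\nu-1}{n}\,B(g,f).$$
\item A coorientation preserving contact diffeomorphism intertwines the products $\star_\nu$ if and only if it is a CR diffeomorphism.
\end{enumerate}
\end{theorem}

Invariance under the automorphisms of the sphere already forces these products. In the next theorem, the star product is not assumed to come from operators.

\begin{theorem}\label{unique}
Every $PU(n+1,1)$-invariant star product on $S^{2n+1}$ is equivalent, by an invariant equivalence, to $\star_\nu$ for exactly one $\nu\in I_n$.
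\end{theorem}

The parameter $\nu$ has the following meaning. Let $\cT_\nu^m$ be the sheaf of formal Toeplitz operators of order $m$ on CR sections of $K^{\nu/(n+2)}$, where $K$ is the canonical bundle. It is defined in Sect.~\ref{sheaves}, and it exists even if this power of $K$ does not. The operators of \cite{HS} correspond to $\nu=0$. The CR invariant Hardy space corresponds to $\nu=n+1$, and the Bergman space to $\nu=n+2$. A \emph{quantization of order $m$} is a right inverse $\cE(m)\to\cT_\nu^m$ of the principal symbol whose components are differential operators. Write
$$k(m)=2m+n+1,$$
and call $m\in\RR$ \emph{resonant} if $k(m)$ is a positive integer.

\begin{theorem}\label{weights}
Let $\nu\in\CC$ and $m\in\RR$.
\begin{enumerate}[(a)]
\item If $m$ is not resonant, there is a natural quantization $\cE(m)\to\cT_\nu^m$.
\item If $m$ is resonant, a natural quantization can exist only if
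\begin{equation}\label{condition}
\nu+m\in\{1,2,\dots,k(m)\}.
\end{equation}
For $\nu\in\{0,1,\dots,n+2\}$, this condition is also sufficient.
\item Natural quantizations of all integer orders exist if and only if $\nu\in I_n$.
\end{enumerate}
\end{theorem}

In particular, Toeplitz operators on CR functions admit no natural quantization of $C^\infty(X)$. The dependence on auxiliary data in Theorem \ref{known} is therefore unavoidable. Passing to the invariant Hardy space removes it in all orders only when $\dim X=3$.

\begin{remark}
All series in this paper are formal. Uniqueness is asserted only on the sphere; we do not classify the natural star products on curved CR manifolds.
\end{remark}

\subsection{Invariant quantization and CR invariants}

The one-dimensional model for Theorem \ref{main} is the work of Cohen, Manin and Zagier \cite{CMZ}. They lift densities equivariantly to pseudodifferential operators, and obtain associative products of Rankin--Cohen brackets. Equivariant symbols of \emph{differential} operators were constructed by Duval, Lecomte and Ovsienko \cite{DLO} on conformally flat manifolds, and by \v{C}ap and \v{S}ilhan \cite{CS} for a class of curved geometries. Our use of the Casimir operator follows these works. Curved conformally invariant bidifferential operators are studied in \cite{CLY}.

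For the sphere, $\Sigma$ is a minimal nilpotent orbit. Invariant products of \emph{polynomial} functions on such orbits are treated in \cite{AB,Fr}. The discreteness in Theorem \ref{unique} arises from quantizing all smooth densities.

The usual source of CR invariant operators is Fefferman's ambient metric \cite{F,GG}. It is locally determined only to finite order (see \cite{Hi}), whereas a star product involves all orders. We work instead with the normal form of Chern and Moser \cite{CM}, and with Kashiwara's description \cite{K} of singular kernels as a module over microdifferential operators.

The construction has two steps. In Sect.~\ref{pointwise}, we show that a density of non-resonant degree has a canonical lift to any sheaf of symbols. This leaves all the integer degrees $m\ge-n/2$. In Sect.~\ref{polar}, we split a kernel into its polar and logarithmic parts. For $\nu\in I_n$, the logarithmic part involves only non-resonant degrees, and the polar part is dual to a sheaf with the same property. The necessity of the condition on $\nu$ and the classification are proved in Sect.~\ref{sphere}. Until Sect.~\ref{abstract}, we work with hypersurfaces.

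\section{Preliminaries}

\subsection{Notations}\label{notations}

We write $\NN_0=\{0,1,2,\dots\}$, $N=n+1$ and $z=(z',z_N)\in\CC^N$. Let $M\subset\CC^N$ be a smooth strictly pseudoconvex hypersurface. A \emph{chart} $c$ is a system of local holomorphic coordinates in which
$$M=\{x=0\},\qquad x=z_N+\bar z_N-F(y),\qquad y=(z',\bar z',u),\quad u=\im z_N,$$
and $\{x>0\}$ is the pseudoconvex side. We use $y$ as coordinates on $M$, and identify
$$\Sigma=\{(z,\zeta): z\in M,\ \zeta=-t\,\dd_zx,\ t>0\}\subset T^*\CC^N$$
with the cone of the introduction by $(z,\zeta)\mapsto-i\zeta\cdot dz|_{TM}$. The function $t=t_c\in\cE(1)$ depends on the chart, and $t^m$ trivializes $\cE(m)$.

Since the Levi form is non-degenerate, the forms $dz_j,d\zeta_j$ are a basis of $\CC T^*\Sigma$. The dual basis consists of commuting complex vector fields $\dd_{z_j},\dd_{\zeta_j}$ on $\Sigma$, and
$$\{f,g\}=\sum_{j=1}^N\big(\dd_{\zeta_j}f\,\dd_{z_j}g-\dd_{z_j}f\,\dd_{\zeta_j}g\big).$$

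For a change of chart $\tilde z=\Phi(z)$, put $d_\Phi=(\det\Phi')^{1/(n+2)}$. The choice of branch will not matter. Let
$$J=(-1)^N\det\begin{pmatrix}x&x_{\bar z_l}\\ x_{z_j}&x_{z_j\bar z_l}\end{pmatrix}\Big|_M>0,\qquad \tau=J^{1/(n+2)}\,t.$$
If $\tilde x\circ\Phi=\lambda x$, then $\tilde t=t/\lambda$ and $\tilde J\,|\det\Phi'|^2=\lambda^{n+2}J$ on $M$. Hence $\tilde\tau=|d_\Phi|^{-2}\tau$. The same formulas show that $\int ht^{-n-1}:=\int hJ\,dy$ is an invariant integral of compactly supported sections of $\cE(-n-1)$.

A differential or bidifferential operator, specified in every chart, is \emph{universal} if its coefficients at a point are fixed smooth functions of finitely many derivatives of $F$ at that point. If two charts are involved, derivatives of $\Phi$ are allowed as well. A map is \emph{natural} if its components are universal and it is independent of the chart. The Taylor series of a smooth CR map is holomorphic, so natural maps also commute with smooth CR diffeomorphisms.

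\subsection{Symbols, kernels and densities}\label{sheaves}

\begin{definition}
A symbol sheaf of degree $m$ assigns to each $M$ a sheaf $\cV$ and, for each chart $c$, an isomorphism
$$s_c=(s_c^0,s_c^1,\dots):\cV\to\prod_{j\ge0}\cE(m-j),$$
subject to two conditions. First, $s_{c'}s_c^{-1}$ is lower triangular, with the identity on the diagonal and with universal differential operators as entries. Second, $s_c$ is unchanged if $c$ is composed with a translation or with an element of
$$L=\{z\mapsto(\lambda Uz',\lambda^2z_N):\lambda>0,\ U\in U(n)\}.$$
\end{definition}

The leading term $s^0=s_c^0$ is then independent of $c$. We need three examples.

\medskip\noindent\emph{Operators.} In a chart, $\cT_\nu^m$ consists of the series $a=\sum_{j\ge0}a_{m-j}$ with $a_{m-j}\in\cE(m-j)$, and $s_c^j(a)=a_{m-j}$. We regard $a$ as the operator $a(z,\dd_z)$, so that the product is
\begin{equation}\label{leibniz}
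a\#b=\sum_\alpha\frac1{\alpha!}\,\dd_\zeta^\alpha a\;\dd_z^\alpha b.
\end{equation}
Charts are glued by the usual transformation formula for total symbols, applied to the substitution $v=d_\Phi^{\,\nu}\,\tilde v\circ\Phi$. We write $\cT_\nu=\bigcup_{m\in\ZZ}\cT_\nu^m$.

\medskip\noindent\emph{Densities.} The sheaf $\cD(w)$ consists of the formal series $G=\sum_{l\ge0}g_l(y)x^l$, glued by $\tilde G\circ\Phi=|d_\Phi|^{2w}G$. With components $g_l\tau^wt^{-l}\in\cE(w-l)$, the subsheaf $x^l\cD(w)$ is a symbol sheaf of degree $w-l$.

\medskip\noindent\emph{Kernels.} Let $\chi_p=\int_1^\infty e^{-tx}t^{p-1}dt$, taken modulo smooth functions. Thus $\chi_p=\Gamma(p)x^{-p}$, except that $\chi_{-l}$ is a nonzero multiple of $x^l\log x$ for $l\in\NN_0$. We have
\begin{equation}\label{chi}
x\chi_p=(p-1)\chi_{p-1},\qquad x\dd_x\chi_p=-p\chi_p,\qquad\chi_p(\lambda x)=\lambda^{-p}\chi_p(x).
\end{equation}
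The sheaf $\cK_\nu^m$ consists of the formal series $W=\sum_{j\ge0}b_j(y)\chi_{\nu+m-j}$, glued by $\tilde W\circ\Phi=|d_\Phi|^{-2\nu}W$. It is a symbol sheaf of degree $m$, with $s_c^j(W)=b_j\tau^{-\nu}t^{\nu+m-j}$.

\medskip
Operators act on kernels in the variable $z$. If $W$ has amplitude $b(z,\bar z,t)$ with respect to $e^{-tx}$, then $a(z,\dd_z)W$ has amplitude
$$\sum_\alpha\frac1{\alpha!}(\dd_\zeta^\alpha a)(z,-t\dd_zx)\;\dd_v^\alpha\big(b(v,\bar z,t)e^{-tR}\big)\big|_{v=z},$$
where $R=x(v,\bar z)-x(z,\bar z)-(v-z)\cdot\dd_zx$. Here functions are extended by their formal Taylor series, and powers of $x$ are removed by \eqref{chi}. This defines a natural action
\begin{equation}\label{action}
\cT_\nu^m\times\cK_\nu^{m'}\to\cK_\nu^{m+m'},\qquad s^0(PW)=s^0(P)\,s^0(W).
\end{equation}
It commutes with the conjugate action $\bar PW:=\overline{P\overline W}$, which takes place in the variable $\bar z$. For integer orders, formal transposition is a natural anti-isomorphism $\cT_\nu\to\cT_{n+2-\nu}$. It multiplies principal symbols of degree $m$ by $(-1)^m$.

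For real analytic data, these assertions, including the consistency of the gluing, are the standard calculus of formal microdifferential operators \cite{SKK,K}. Each coefficient in each of the identities involves finitely many derivatives of the data. Replacing the data by Taylor polynomials therefore gives the smooth case.

\subsection{Local representations}\label{normal}

Let $M_0$ be the quadric defined by $x=z_N+\bar z_N-|z'|^2$. For $a\in\CC^N$, put
$$\ell_a(z)=1-a\cdot z,\qquad q(a)=a_N+\bar a_N+|a'|^2,\qquad\cN=\{q=0\}.$$
For $a\in\cN$, the map $h_a(z)=(z'-\bar a'z_N,\,z_N)/\ell_a(z)$ satisfies
\begin{equation}\label{ha}
x\circ h_a=|\ell_a|^{-2}x.
\end{equation}
Every automorphism of $M_0$ fixing $0$ is uniquely of the form $l\circ h_a$, with $l\in L$ and $a\in\cN$.

Give $z',\bar z'$ weight $1$ and $u$ weight $2$, and let $\|I\|$ be the weight of the monomial $y^I$. A formal chart centered at $p\in M$ is \emph{normal} if
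$$F=|z'|^2+\sum_{\|I\|\ge4}A_Iy^I$$
is in Chern--Moser normal form. This is a linear, $L$-invariant condition on $A=(A_I)$, imposed separately in each weight. We use the following facts.

\begin{theorem}[{\cite[Sect.~2]{CM}}]\label{chernmoser}
Normal charts exist at every point. To any finite order, they can locally be chosen as smooth functions of a finite jet of $M$. Let $c$ be normal at $p$, with coefficients $A$. The normal charts at $p$ are exactly
$$l\circ c_a,\qquad c_a=\Phi_{a,A}\circ c,\qquad l\in L,\ a\in\cN.$$
Here $\Phi_{a,0}=h_a$, each Taylor coefficient of $\Phi_{a,A}$ is a smooth function of $a$ and finitely many $A_I$, and $(a,A)\mapsto\Phi_{a,A}$ is equivariant under dilations.
\end{theorem}

When a universal formula is evaluated in a normal chart, the chart is truncated at a sufficiently high order. We use $a',\bar a',\im a_N$ as coordinates on $\cN$. Under dilations they have weights $1,1,2$, and $A_I$ has weight $\|I\|-2$. Since all these weights are positive, Taylor's formula gives:
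\begin{equation}\label{homog}
\text{a smooth homogeneous function of $a$ and finitely many $A_I$ is a polynomial.}
\end{equation}

We shall also use the flat ambient Laplacian. Put $E=\sum_{j=1}^Nz_j\dd_{z_j}$, $\Delta'=\sum_{j=1}^n\dd_{z_j}\dd_{\bar z_j}$, and
$$\Delta_w=\Delta'+(E-w)\dd_{\bar z_N}+(\bar E-w)\dd_{z_N}.$$
Since $(E-w)\ell_a^w=-w\ell_a^{w-1}$, we have
\begin{equation}\label{waves}
\Delta_w|\ell_a|^{2w}=w^2q(a)\,|\ell_a|^{2w-2},\qquad a\in\CC^N.
\end{equation}
Direct differentiation also gives
\begin{equation}\label{indicial}
\Delta_w(x^jg)=j\big(j-k(w)\big)x^{j-1}g+O(x^j).
\end{equation}

\subsection{The Toeplitz algebra}

The next lemma recognizes the product \eqref{leibniz}. It will be used for Toeplitz operators, and again for arbitrary invariant products on the sphere.

\begin{lemma}\label{weyl}
Let $\star$ be a star product on the domain of a chart. Suppose that $Z_j,D_j\in\cS$ have leading terms $z_j,\zeta_j$, and that
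$$[Z_i,Z_j]=[D_i,D_j]=0,\qquad[D_i,Z_j]=\delta_{ij}.$$
Then there is a unique equivalence $\Psi:(\cS,\#)\to(\cS,\star)$ with $\Psi(z_j)=Z_j$ and $\Psi(\zeta_j)=D_j$.
\end{lemma}

\begin{proof}
The element $D_N$ is invertible, because $\zeta_N$ does not vanish. The commutation relations show that $\Psi(z^\alpha\zeta^\beta)=Z^\alpha\star D^\beta$ defines a homomorphism on the localized Weyl algebra $(\CC[z,\zeta,\zeta_N^{-1}],\#)$.

Let $\eta=(z_1,\dots,z_N,\zeta_1/\zeta_N,\dots,\zeta_n/\zeta_N)$. The $d\eta_i$ form a complex coframe on $M$, so polynomials in $\eta$ realize every finite jet at every point. We have $\Psi(\eta_if)=Y_i\Psi(f)$, where $Y_i$ is left multiplication by some $Z_j$ or right multiplication by some $D_j\star D_N^{-1}$. Thus $Y_i=\eta_i+\sum_{l\ge1}Y_{i,l}$, where $Y_{i,l}$ is a differential operator lowering the degree by $l$.

Fix $m\in\ZZ$, and let $\Psi_j:\CC[\eta]\zeta_N^m\to\cE(m-j)$ be the components of $\Psi$. Then $\Psi_0$ is the inclusion, and
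$$\Psi_j(\eta_if)-\eta_i\Psi_j(f)=\sum_{l=1}^jY_{i,l}\Psi_{j-l}(f).$$
By induction on $j$, all sufficiently long iterated commutators of $\Psi_j$ with the $\eta_i$ vanish. Hence $\Psi_j$ is a finite combination of the $\dd_\eta^\alpha$ with smooth coefficients, and it extends uniquely to a differential operator on $\cE(m)$. In each degree, multiplicativity is an identity between bidifferential operators. It holds on polynomials, and therefore on all jets.
\end{proof}

The following identification is well known (cf.\ \cite{K,BdM}). We include a proof in the form we need.

\begin{proposition}\label{toeplitz}
If $X$ is compact and embeddable, then $\cT_0(X)$ is isomorphic to the algebra of Toeplitz operators of integer order modulo smoothing operators. The isomorphism preserves principal symbols.
\end{proposition}

\begin{proof}
Locally $X$ is a hypersurface in $\CC^N$. In a chart, $\dd_{z_j}$ acts on CR functions as a complex vector field tangent to $X$, and it preserves them. Cut off $z_j$ and this vector field outside a neighborhood of a small open set $U$, and compress them by $\Pi$. If $v$ is CR on $U$, then $\Pi v-v$ is smooth on $U$, since the partial inverse of the Kohn Laplacian is pseudolocal. The compressed operators therefore satisfy the relations of Lemma \ref{weyl} over $U$, modulo smoothing operators. By Theorem \ref{known}, we obtain a local isomorphism $\Psi$.

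For a CR function $h$ we have $\Psi(h)=T_h$. Indeed, this holds for polynomials in $z$, and these realize all finite jets of CR functions. Thus $\Psi$ sends each differential operator in $\dd_z$ with CR coefficients to its compression. This applies to the generators of any other chart. By the uniqueness in Lemma \ref{weyl}, the local isomorphisms agree.
\end{proof}

\section{The construction of the star product}

\subsection{Point-wise computations}\label{pointwise}

Our first lemma says that, in a non-resonant degree, a differential operator can be prescribed at $p$ by its values on the densities $t_c^m$ of the normal charts. For $A=0$, it is a concrete form of the irreducibility of a generalized Verma module.

\begin{lemma}\label{interpolation}
Let $m$ be non-resonant and $d\in\NN_0$. Let $c$ be normal at $p$, with coefficients $A$, and put $e_a=(t_{c_a}/t_c)^m$. The map
$$\delta\longmapsto\big(a\mapsto\delta(e_a)\big)$$
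is a bijection from the span of the $\dd_y^I|_0$ with $\|I\|\le d$ onto the polynomials on $\cN$ of weight at most $d$. Its inverse depends polynomially on $A$.
\end{lemma}

\begin{proof}
The function $\dd_y^Ie_a(0)$ of $(a,A)$ is smooth and homogeneous of weight $\|I\|$. By \eqref{homog} it is a polynomial, and its terms involving $A$ have weight less than $\|I\|$ in $a$. The two spaces in the statement have the same dimension in each weight. The map is therefore block triangular, with square diagonal blocks which do not depend on $A$. It suffices to prove injectivity for $A=0$. In that case $e_a=|\ell_a|^{2m}$ on $M_0$, by \eqref{ha}.

For real $w\notin\NN_0$, the derivative $\dd_z^\alpha\dd_{\bar z}^\beta|\ell_a|^{2w}(0)$ is a nonzero multiple of $a^\alpha\bar a^\beta$. So $\gamma\mapsto\gamma(|\ell_a|^{2w})$ is a bijection from the distributions on $\CC^N$ supported at $0$ onto $\CC[a,\bar a]$. This applies to $w=m$ and $w=m-1$, because every element of $\NN_0$ is resonant.

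Suppose that $\delta(e_a)=0$ for all $a\in\cN$. Regard $\delta$ as a distribution on $\CC^N$ which annihilates the multiples of $x$. The polynomial $\delta(|\ell_a|^{2m})$ vanishes on $\cN$, so it is divisible by $q$. Hence there is a distribution $\gamma$ supported at $0$ with
$$\delta(|\ell_a|^{2m})=m^2q(a)\,\gamma(|\ell_a|^{2m-2}),\qquad a\in\CC^N.$$
By \eqref{waves}, this gives $\delta=\gamma\circ\Delta_m$. Since $j\ne k(m)$ for all $j\ge1$, formula \eqref{indicial} shows that $\Delta_m$ maps $x\,\CC[[z,\bar z]]$ onto $\CC[[z,\bar z]]$. Thus $\gamma=0$, and so $\delta=0$.
\end{proof}

\begin{proposition}\label{splitting}
Let $\cV$ be a symbol sheaf of non-resonant degree $m$. There is a unique natural map $R:\cE(m)\to\cV$ such that $s^0R$ is the identity and
\begin{equation}\label{normalization}
s_c^j(Rt_c^m)(p)=0\quad\text{for all $j\ge1$, whenever $c$ is normal at $p$.}
\end{equation}
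\end{proposition}

\begin{proof}
Let $j\ge1$. Suppose that the components $s_c^iR$, $i<j$, have been constructed, and that they are universal and compatible with changes of chart. We disregard components of index greater than $j$. For a chart $c$, let $R_c$ be the lift with these components and with $s_c^jR_c=0$. Then
$$B_{c,c'}=R_c-R_{c'}:\cE(m)\to\cE(m-j)$$
is a universal differential operator, and $B_{c,c'}+B_{c',c''}=B_{c,c''}$.

We seek $R=R_c+H_c$, with $H_c:\cE(m)\to\cE(m-j)$. Independence of the chart means that $H_{c'}=H_c+B_{c,c'}$. Given this, condition \eqref{normalization} reads
\begin{equation}\label{Hc}
(H_ct_{c'}^m)(p)=-(B_{c,c'}t_{c'}^m)(p)\quad\text{for every $c'$ normal at $p$.}
\end{equation}
By the injectivity in Lemma \ref{interpolation}, for any chart $c$ there is at most one functional $f\mapsto(H_cf)(p)$ of finite order satisfying \eqref{Hc}.

To prove existence, first let $c$ be normal at $p$, with coefficients $A$. Composing $c'$ with an element of $L$ leaves $B_{c,c'}$ unchanged and multiplies $t_{c'}$ by a constant. So it is enough to take $c'=c_a$. The function
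$$(a,A)\longmapsto\big(t_c^{\,j-m}B_{c,c_a}t_{c_a}^m\big)(p)$$
is smooth. Dilating both charts by $\lambda$ multiplies $t_c$ and $t_{c_a}$ by $\lambda^{-2}$, so this function is homogeneous of weight $2j$. By \eqref{homog}, it is a polynomial of weight at most $2j$ in $a$. Lemma \ref{interpolation} now gives a solution of \eqref{Hc}, with coefficients polynomial in $A$.

For any other chart $c''$, the functional $H_{c''}=H_c+B_{c,c''}$ at $p$ solves \eqref{Hc}, by the cocycle identity. By uniqueness, it does not depend on the normal chart $c$. Locally, $c$ can be chosen as a smooth function of the jet of $M$ in the chart $c''$. Hence $H_{c''}$ is universal. This completes the induction.
\end{proof}

For $\cV=\cT_\nu^m$, this proves Theorem \ref{weights}(a). For $\cV=x^l\cD(w)$ or $\cK_\nu^m$, with $w$ and $\nu$ real, uniqueness shows that $R$ commutes with complex conjugation.

\subsection{Polar parts of kernels}\label{polar}

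Resonant degrees are reached by duality.

\begin{proposition}\label{duality}
Let $\nu$ and $m$ be integers with $\nu\le(n+3)/2$ and $m\ge1-\nu$. There is a natural map $\Lambda_m:\cE(m)\to\cK_\nu^m$ which commutes with conjugation and for which $s^0\Lambda_m$ is the identity.
\end{proposition}

\begin{proof}
A kernel of integer degree is the sum of a finite polar part $\sum_{i\ge0}b_i(y)x^{-i-1}$ and a formal series times $\log x$. Let $\cP$ be the sheaf of kernels without logarithmic part. It is independent of the chart, since a change of chart multiplies $x$ and the kernel by smooth positive functions.

Put $w=\nu-n-2$. Let $W\in\cP$ and $G\in\cD(w)$, with $G$ compactly supported along $M$. The product $WG\,dV$, where $dV$ is Lebesgue measure, transforms as a measure. Choose representatives, cut them off away from $M$, and set
$$\langle W,G\rangle=\operatorname*{Res}_{s=0}\int_{x>0}x^s\,WG\,dV.$$
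The pole is at most simple. Since $(\lambda x)^s=x^s(1+O(s))$, the residue does not depend on the defining function, and so it does not depend on the chart. In a chart, $dV$ is a fixed constant times $dx\,dy$. We drop this constant. For $G=\sum g_ix^i$, we then find
$$\langle W,G\rangle=\sum_i\int b_ig_i\,dy=\sum_i\int W_iG_i,$$
where
$$W_i=b_i\tau^{-\nu}t^{i+1}\in\cE(i+1-\nu),\qquad G_i=g_i\tau^wt^{-i}\in\cE(w-i).$$

The hypothesis on $\nu$ gives $k(w)=2\nu-n-3\le0$. So all the degrees $w-l$, $l\ge0$, are non-resonant. Proposition \ref{splitting} provides natural real maps $R_l:\cE(w-l)\to x^l\cD(w)$. Write $(R_lg)_i=R_{l,i}\,g$ for $i\ge l$, so that $R_{l,l}$ is the identity. Define $\sigma_l(W)\in\cE(l+1-\nu)$ by
$$\int\sigma_l(W)\,g=\langle W,R_lg\rangle\quad\text{for all compactly supported }g\in\cE(w-l).$$
This definition involves no chart. Integration by parts gives the finite sum
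$$\sigma_l(W)=W_l+\sum_{i>l}R_{l,i}^{\,\mathrm t}\,W_i.$$
Thus $(\sigma_l)_{l\ge0}:\cP\to\bigoplus_{l\ge0}\cE(l+1-\nu)$ is natural, real and triangular with identity diagonal. Its inverse has the same properties.

Now take $l=m+\nu-1$. Let $\Lambda_mf$ be the element $W\in\cP$ with $\sigma_l(W)=l!\,f$ and $\sigma_i(W)=0$ for $i\ne l$. Since $\chi_{l+1}=l!\,x^{-l-1}$, it lies in $\cK_\nu^m$ and has leading term $f$.
\end{proof}

\subsection{Expansions of products}\label{products}

Let $\nu$ be an integer with $0\le\nu\le(n+3)/2$. Define
$$W_\nu=\Lambda_0(1)\quad\text{if }\nu\ge1,\qquad W_0=\chi_0=-\log x.$$
This is a natural real section of $\cK_\nu^0$ with leading term $1$. By \eqref{action}, the map
\begin{equation}\label{iso}
\cT_\nu^m\to\cK_\nu^m,\qquad P\mapsto PW_\nu,
\end{equation}
is natural and triangular with identity diagonal. So it has a natural inverse. For integers $m\ge1-\nu$, the equation
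\begin{equation}\label{defQ}
Q_m(f)\,W_\nu=\Lambda_mf
\end{equation}
therefore defines a natural quantization of order $m$.

This proves the sufficiency in Theorem \ref{weights}(b) for $\nu\le(n+3)/2$. The remaining values of $\nu$ follow by transposition, since \eqref{condition} is unchanged when $\nu$ is replaced by $n+2-\nu$.

\begin{proof}[Proof of Theorem \ref{main}: existence, (i) and (ii)]
Let $\nu\in I_n$. Every integer $m\le-\nu$ is non-resonant, because $\nu\ge(n+1)/2$. For these $m$, let $\Lambda_m:\cE(m)\to\cK_\nu^m$ be the map of Proposition \ref{splitting}. Then \eqref{defQ} defines $Q_m$ for all $m\in\ZZ$. The sum $Q:\cS\to\cT_\nu$ of these maps is a natural isomorphism of sheaves, and $Q(1)=1$. Hence
\begin{equation}\label{defstar}
f\star_\nu g=Q^{-1}\big(Q(f)\#Q(g)\big)
\end{equation}
is a natural star product.

For $P\in\cT_\nu$, use \eqref{iso} to define $P^*$ by $P^*W_\nu=\overline{PW_\nu}=\bar PW_\nu$. The actions in $z$ and $\bar z$ commute, so
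$$(P_1P_2)^*W_\nu=\bar P_1\bar P_2W_\nu=\bar P_1P_2^*W_\nu=P_2^*\bar P_1W_\nu=P_2^*P_1^*W_\nu.$$
Also $Q(\bar f)=Q(f)^*$, since the $\Lambda_m$ are real. This proves (i).

Finally, write a nowhere vanishing CR section of $K$ locally as $h\,dz_1\wedge\dots\wedge dz_N$. Conjugation by $h^{\nu/(n+2)}$ does not depend on the branch, and it identifies $\cT_\nu$ with $\cT_0$ globally. So (ii) follows from Proposition \ref{toeplitz}.
\end{proof}

\section{Star products on the sphere}\label{sphere}

We identify the sphere minus a point with $M_0$. The complexification $\fg=\mathfrak{sl}(n+2,\CC)$ of $\mathfrak{su}(n+1,1)$ is spanned by the vector fields
$$\dd_j=\dd_{z_j},\qquad z_i\dd_j,\qquad z_iE,\qquad1\le i,j\le N.$$
For $\xi=\sum\xi_j\dd_j\in\fg$, put $\sigma(\xi)=\sum\xi_j\zeta_j$. Then $\xi$ acts on $\cS$ by $\{\sigma(\xi),\cdot\}$. It acts on $\cT_\nu^m$ by the commutator with
$$\mu_\nu(\xi)=\sigma(\xi)+\frac{\nu}{n+2}\Div\xi.$$
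Natural maps are $\fg$-equivariant.

\subsection{The obstruction}

\begin{lemma}\label{recursion}
Let $\nu\in\CC$, $m\in\RR$ and $k=k(m)$. Let $Q:\cE(m)\to\cT_\nu^m$ be a $\fg$-equivariant quantization on $M_0$. For $f=f(z',\bar z')$, we have $Q(ft^m)=\sum_{j\ge0}f_j(z',\bar z')\,t^{m-j}$, where $f_0=f$ and
\begin{equation}\label{rec}
j(k-j)\,f_j=(\nu+m-j)\,\Delta'f_{j-1},\qquad j\ge1.
\end{equation}
\end{lemma}

\begin{proof}
The $f_j$ do not depend on $u$, by translation invariance. On $\Sigma$ we have $\zeta'=t\bar z'$ and $\zeta_N=-t$. So the symbol $Q(ft^m)$ is independent of $z_N$. Since $x$ is affine in $z$, the formula for the action on kernels gives
$$W:=Q(ft^m)\chi_\nu=\sum_{j\ge0}f_j\,\chi_{\nu+m-j}.$$

Automorphisms of $M_0$ satisfy $x\circ\Phi=|d_\Phi|^2x$. Thus $\chi_\nu\in\cK_\nu^0$ is invariant, and $g\mapsto Q(g)\chi_\nu$ is equivariant.

The Casimir element, suitably normalized, acts on functions on $\{x>0\}$ as the Laplacian $x\Delta_0$ of the invariant metric $-\dd\bar\dd\log x$. It therefore acts on kernels as $\mathcal C=x^{-\nu}(x\Delta_0)x^\nu$. In the coordinates $(x,y)$, and on kernels independent of $u$,
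$$\mathcal C=(x\dd_x+\nu)(x\dd_x+\nu-n-1)+x\Delta'.$$
By \eqref{chi}, the coefficient of $\chi_{\nu+m-j}$ in $\mathcal CW$ is
$$(j-m)(j-m-n-1)f_j+(\nu+m-j)\Delta'f_{j-1},$$
with $f_{-1}=0$. The case $j=0$ shows that the Casimir element multiplies $ft^m$ by $m(m+n+1)$. Equivariance gives $\mathcal CW=m(m+n+1)W$, which is \eqref{rec}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{weights}]
Suppose that $k$ is a positive integer. Using \eqref{rec} for $j=1,\dots,k$, we obtain
$$\prod_{j=1}^k(\nu+m-j)\cdot(\Delta')^kf=0\quad\text{for all }f.$$
This proves the necessity of \eqref{condition}.

Take $m=-\lfloor n/2\rfloor$. If $n$ is even, then $k=1$, and \eqref{condition} says that $\nu=(n+2)/2$. If $n$ is odd, then $k=2$, and it says that $\nu$ is $(n+1)/2$ or $(n+3)/2$. Together with Sect.~\ref{products}, this proves (c).
\end{proof}

Only equivariance on $M_0$ was used in this proof. Up to a constant, $(\Delta')^k$ is the CR invariant power of the sub-Laplacian \cite{GG}, restricted to functions independent of $u$. Thus $\nu$ is selected by the CR Yamabe operator if $n$ is even, and by the fourth order operator if $n$ is odd.

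\subsection{The first coefficients}

\begin{proof}[Proof of Theorem \ref{main}(iii) and (iv)]
Use a normal chart at $p$, and trivialize densities by powers of $t$. By dilation invariance and \eqref{homog},
\begin{equation}\label{shape}
C_j(f,g)(p)=\sum_{I,I'}P_{I,I'}(A)\,\dd_y^If(0)\,\dd_y^{I'}g(0),
\end{equation}
where $P_{I,I'}$ is a polynomial of weight $2j-\|I\|-\|I'\|$. The coefficients of weight zero are constants, and can be computed on $M_0$. There, for symbols independent of $u$, formula \eqref{leibniz} becomes
$$a\#b=\sum_\alpha\frac{t^{-|\alpha|}}{\alpha!}\,\dd_{\bar z'}^\alpha a\;\dd_{z'}^\alpha b.$$

(iii) Since $C_1(f,1)=C_1(1,g)=0$, the only terms in \eqref{shape} have one horizontal derivative on each factor. It suffices to take $f,g$ on $M_0$ and independent of $u$. By \eqref{rec},
$$Q(f)=f+\kappa\,t^{-1}\Delta'f+\cdots,\qquad\kappa=\frac{\nu-1}{n}.$$
The term of degree $-1$ in $Q(f)\#Q(g)-Q(fg)$ is
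$$t^{-1}\sum_{i=1}^n\big((1-\kappa)\,\dd_{\bar z_i}f\,\dd_{z_i}g-\kappa\,\dd_{z_i}f\,\dd_{\bar z_i}g\big).$$
This is the stated formula.

(iv) CR diffeomorphisms preserve $\star_\nu$ by naturality. For the converse, put $\varepsilon=(n+2)/2-\nu$. For non-resonant $m$, the recursion \eqref{rec} gives $f_j=c_j(m)(\Delta')^jf$, where
$$c_1(m)=\frac12-\frac{\varepsilon}{k(m)-1},\qquad\text{and}\qquad c_2(m)=\frac{k(m)-3}{8\,(k(m)-2)}\quad\text{if }\varepsilon=0.$$
Take $m=-n-1$. Let $j=1$ if $\varepsilon\ne0$, and $j=2$ if $\varepsilon=0$. On $M_0$ we have $Q(t^m)=t^m$ and $a\#t^m=at^m$. Consequently,
$$C_j(ft^m,t^m)=\big(c_j(m)-c_j(2m)\big)\,t^{2m-j}(\Delta')^jf,$$
and the constant is not zero.

On a general $M$, fix a positive $g\in\cE(m)$. By \eqref{shape}, the operator $C_j(\cdot,g)$ on $\cE(m)$ has order at most $2j$, and its terms of order $2j$ are horizontal with constant $P_{I,0}$. Its principal symbol is therefore a nowhere vanishing multiple of the $j$-th power of the dual Levi metric on the contact distribution $H$.

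A contact diffeomorphism which intertwines the products thus preserves the conformal class of the Levi metric on $H$. It also preserves $d\omega_0|_H$ up to a positive factor. These two data determine the complex structure on $H$.
\end{proof}

\subsection{Classification of invariant products}

\begin{proof}[Proof of Theorem \ref{unique}]
Let $\star$ be an invariant star product, and restrict it to $M_0$. Throughout the proof, commutators and products are taken with respect to $\star$.

\medskip\noindent\emph{Step 1: the quantum moment map.}
We claim that a filtered derivation which lowers the degree by at least two is inner. Its leading part is a symplectic vector field on $\Sigma$, homogeneous of some degree $-j\le-2$. The corresponding closed one-form has degree $1-j\ne0$. Contraction with the Euler field gives a homogeneous Hamiltonian $h$. Subtracting $\ad h$ and repeating proves the claim.

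For $\xi\in\fg$, the derivation $\xi-\ad\sigma(\xi)$ lowers the degree by at least one. The commutator of two such derivations is inner, by the claim. Inner derivations form an ideal, and $\fg=[\fg,\fg]$. Hence $\xi=\ad\mu(\xi)$ for a linear map $\mu:\fg\to\cS$ such that $\mu(\xi)$ has leading term $\sigma(\xi)$.

The center of $(\cS(M_0),\star)$ is $\CC$, as one sees from leading terms. Since $H^1(\fg,\CC)=H^2(\fg,\CC)=0$, exactly one choice of $\mu$ is a Lie algebra homomorphism. We make this choice.

\medskip\noindent\emph{Step 2: Weyl generators.}
Put
$$D_j=\mu(\dd_j),\qquad Z_j=\mu(z_j\dd_N)\,D_N^{-1},\qquad1\le j\le N.$$
For $i,j\le n$, the fields $z_i\dd_N$, $z_j\dd_N$ and $\dd_N$ commute. Moreover,
$$[\dd_i,z_j\dd_N]=\delta_{ij}\dd_N\quad(i,j\le N),\qquad[z_N\dd_N,z_j\dd_N]=-z_j\dd_N\quad(j\le n).$$
These identities give the relations of Lemma \ref{weyl}. The element
$$\kappa=\mu(z_1\dd_1)-Z_1D_1$$
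commutes with all $Z_j$ and $D_j$, so it is a constant. Put $\nu=(n+2)\kappa$, and replace $Z_N$ by $Z_N-\kappa D_N^{-1}$. The relations still hold. Lemma \ref{weyl} gives an equivalence $\Psi:\cT_\nu\to(\cS,\star)$, by which we identify the two algebras.

\medskip\noindent\emph{Step 3: $\mu=\mu_\nu$.}
Let $\beta=\mu-\mu_\nu$. By construction, $\beta$ vanishes on $z_1\dd_1$ and on the span $\mathfrak a$ of the $\dd_l$ and $z_l\dd_N$, $l\le N$. Whenever $\beta(\eta)=0$, we have
\begin{equation}\label{beta}
[\mu_\nu(\eta),\beta(\xi)]=\beta([\eta,\xi]).
\end{equation}

For $i,j\le n$, we have $[\mathfrak a,z_i\dd_j]\subset\mathfrak a$. So $\beta(z_i\dd_j)$ commutes with all $z_l$ and $\zeta_l$, and it is constant. Thus $\beta$ restricts to a character of $\mathfrak{gl}(n,\CC)$. This character vanishes on $z_1\dd_1$, so it is zero.

Next let $\xi=z_N\dd_j$, $j\le n$. By \eqref{beta}, $\beta(\xi)$ commutes with all $\zeta_l$ and with $z_j\zeta_N$. Hence it commutes with $\mu_\nu(z_j\dd_j)$. As $[z_j\dd_j,\xi]=-\xi$, we get $\beta(\xi)=0$. So $\beta$ vanishes on all affine vector fields.

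Finally, put $\beta_i=\beta(z_iE)$. Taking $\eta=\dd_l$ in \eqref{beta} gives $\dd_{z_l}\beta_i=0$. Taking $\eta=z_j\dd_l$ then gives
$$-\zeta_l\,\dd_{\zeta_j}\beta_i=\delta_{il}\,\beta_j.$$
Since $N\ge2$, we can choose $l\ne i$. The function $\zeta_l$ is nonzero on a dense set, so $\dd_{\zeta_j}\beta_i=0$. The choice $l=i$ now gives $\beta_j=0$.

\medskip\noindent\emph{Step 4: conclusion.}
By Step 3, $\Psi$ is $\fg$-equivariant. So $\Psi^{-1}$ gives equivariant quantizations of all integer orders, and the proof of Theorem \ref{weights}(c) shows that $\nu\in I_n$. With $Q$ as in \eqref{defstar}, the map $\Psi Q$ is a $\fg$-equivariant equivalence from $\star_\nu$ to $\star$ on $M_0$.

The value at $0$ of each of its components is invariant under the isotropy group of $0$ in $PU(n+1,1)$, because this group is connected. The components therefore extend to invariant differential operators on the sphere. The extension intertwines the products by continuity.

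An invariant equivalence preserves $\mu$, by the uniqueness in Step 1, and so it preserves $\kappa$. For $\star_\nu$ we have $\kappa=\nu/(n+2)$. Hence distinct elements of $I_n$ give products which are not invariantly equivalent.
\end{proof}

\section{Star products on abstract CR manifolds and orbifolds}\label{abstract}

It remains to remove the assumption that $X$ is locally a hypersurface. Let $X$ be any strictly pseudoconvex CR manifold, and let $p\in X$. By integrability and the formal Frobenius theorem, there are $N$ formal solutions of $\bar\dd_bv=0$ at $p$ with independent differentials. To any finite order, they can locally be chosen as smooth functions of a finite jet of the CR structure. Their truncations map a neighborhood of $p$ onto a hypersurface whose CR structure agrees with that of $X$ at $p$ to any prescribed order. Two such systems of formal solutions differ by a formal biholomorphism.

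Define $C_j(f,g)(p)$ by means of such a hypersurface, with a sufficiently high order of contact. By naturality, the result does not depend on the choices. We obtain bidifferential operators on $X$ whose coefficients are smooth functions of finite jets of the CR structure.

At a given point and in a given degree, associativity involves only a finite jet of the structure. It therefore follows from the case of hypersurfaces. The same is true of the other axioms, of properties (i) and (iii), and of the principal symbol computed in the proof of (iv). This completes the proof of Theorem \ref{main}.

\medskip
Now let $X$ be a CR orbifold, with charts $V_i/\Gamma_i$ as in \cite[Sect.~5]{HS}. A section of $\cS$ is a compatible family of $\Gamma_i$-invariant sections on the $V_i$.

\begin{theorem}
Let $X$ be a CR orbifold of dimension $2n+1$ and CR codimension one, and let $\nu\in I_n$. The products $\star_\nu$ of the orbifold charts define a Hermitian star product on the strictly pseudoconvex part of $X$. It satisfies Theorem \ref{main}(iii), and it is preserved by all local CR orbifold isomorphisms.
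\end{theorem}

\begin{proof}
The groups $\Gamma_i$, the transition maps and the lifts of isomorphisms all act by CR diffeomorphisms. By Theorem \ref{main}, they preserve $\star_\nu$. Hence the product of two compatible invariant families is again such a family, and the stated properties hold in each chart.
\end{proof}

\end{document}
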